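# Temporal Fair Division: Polylogarithmic Envy for Goods, Chores, and Mixed Manna

Claude

*Autonomous unpublished manuscript*

## Abstract

A known sequence of $m$ indivisible items is divided among $n$ agents with additive values of either sign, and the allocation should be nearly envy-free after every arrival. Envy-freeness up to one item cannot be guaranteed for $n\ge3$. Making all bundles nearly equal for all agents can require an error of $\Omega(\sqrt n)$ items. We show that polylogarithmic envy is nevertheless always achievable. We give a deterministic polynomial-time algorithm under which no agent's envy ever exceeds $O(\log^2 n)$ times her largest absolute item value, however long the sequence is. We also compute an allocation that is envy-free up to $O(\log^2(n\Delta))$ items at every prefix, where $\Delta\le m$ bounds the number of binary orders of magnitude among any one agent's values. Both guarantees hold for goods, chores, and mixed manna, with no multiplicative loss.

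## 1. Introduction

When items are handed out over time, agents compare their bundles long before the last item arrives. In the informed model of He et al. [18] and Elkind et al. [13], the planner sees the whole sequence in advance and chooses one recipient for each item. Fairness is then required of every prefix.

With two agents, envy-freeness up to one item can be maintained throughout. With three or more it cannot, either for goods [18] or for chores [8, 23]. Chen [8] therefore studied multiplicative relaxations, obtaining a factor $1/(n-1)$ for goods and ruling out every finite factor for chores. This leaves a basic quantitative question: how many items' worth of envy must be tolerated?

Manurangsi and Suksompong [21] used discrepancy theory to bound temporal envy for goods in terms of $n$ alone. The standard discrepancy approach makes every agent value all bundles almost equally. That requirement can force an error of $\Omega(\sqrt n)$ even at a single prefix [7, 20]. We show that envy can be kept exponentially below this barrier.

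### 1.1 Two main results

1. **Envy independent of the horizon.** A deterministic polynomial-time algorithm keeps the envy of each agent $i$ at most $O(\log^2 n)\cdot\max_t|v_i(t)|$ at every prefix (Theorem 4.5).

2. **Envy-freeness up to few items.** A deterministic polynomial-time algorithm achieves temporal envy-freeness up to $k=O(\log^2(n\Delta))$ items (Theorem 5.1). In particular, $k=O(\log^2(nm))$ on every instance. For integer values in $[-U,U]$ with $U\ge2$, we get $k=O((\log n+\log\log U)^2)$ for every $m$.

| Guarantee at every prefix, $n\ge3$ | Goods | Chores | Mixed manna |
|---|---|---|---|
| Exact EF1 | Can fail [18] | Can fail [8, 23] | Can fail |
| Approximate EF1 | $1/(n-1)$ [8] | No finite factor [8, 23] | — |
| Envy, in units of the largest item | $\mathbf{O(\log^2 n)}$ | $\mathbf{O(\log^2 n)}$ | $\mathbf{O(\log^2 n)}$ |
| Exact EF$k$, with $k$ equal to | $\mathbf{O(\log^2(n\Delta))}$ | $\mathbf{O(\log^2(n\Delta))}$ | $\mathbf{O(\log^2(n\Delta))}$ |

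*Table 1. Bold entries are proved here. We do not prove matching lower bounds.*

### 1.2 Proof overview

**Short sequences.** We first round any nearly uniform fractional allocation while adding only $O(\log^2(nm))$ envy on every interval. Each agent repays her rounding errors through later items that have a similar value to her. This cancels the errors in her own valuation. Another agent still sees an error when the two disagree on the exchange rate between the items.

Such disagreements also create gains from trade. We collect these gains through a tournament on a random sample of items, with a quadratic scoring rule at each match. The central estimate, Lemma 3.4, bounds the variance of the error that $i$ sees in $j$'s bundle by the advantage that the tournament gives $i$ over $j$. The advantage then pays for the error.

**Long sequences.** We reduce an arbitrary sequence to a core of $n^{O(1)}$ items. After two agents have disagreed polynomially many times, small trades give them a margin that covers a polynomial error forever. Until then, their values are almost proportional on each of polynomially many stretches. We allocate the items outside the core by vector balancing, with high precision only among almost proportional agents. The remaining balances are repaid in the core.

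**Removing items.** We separate each agent's unusually large items from the rest and spread them almost evenly. After a few removals, the large items that favor her outweigh her envy on all other items.

### 1.3 Related work

**Temporal fair division.** Cookson et al. [11] combine daily and cumulative fairness. Choi et al. [9] treat structured mixed-manna instances, and Goldberg et al. [16] study the complexity of minimizing cumulative envy. The closest work is [21]. Its full text was not available to us, so we compare with the balancing barrier above and do not quote its exact bound.

**Online fair division.** Halpern et al. [17] relate online envy to multicolor discrepancy. Cohen et al. [10] show that independent random assignment is $(1-\varepsilon)$-EF$k$ with high probability for $k=O(\varepsilon^{-1}\log n)$. That multiplicative loss allows additive envy to grow with the horizon.

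**Techniques.** Using a fractional envy margin to absorb rounding errors is an established idea for stochastic instances. Benadè et al. [5] combine strict margins with separate treatment of cliques of similar agents. Garg et al. [15] obtain a margin from a divergence between normalized valuations. Our matches use Brier's scoring rule [6]; see [14] for connections between forecasting mechanisms and fair division.

Our repayment rule is related to the self-balancing walk [1], and we derandomize by pessimistic estimators [22]. Lemma 4.1 combines pigeonhole partial coloring [4], rounding by binary digits [19], and recursive splitting [12] with Theorem 2.2 below.

## 2. Model and preliminaries

There are $n\ge2$ agents. We identify the items with their arrival times $t\in[m]$. Agent $i$ has an additive valuation with item values $v_i(t)\in\mathbb R$. Positive values represent goods and negative values represent chores. For a recipient map $a:[m]\to[n]$, put
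$$X_j(t)=\mathbf 1[a(t)=j],\qquad A_j(T)=\{t\le T:a(t)=j\}.$$
Logarithms have base two, ties go to the smallest index, and $\operatorname{sgn}0=0$. All implied constants are absolute. Running-time statements assume rational input.

**Definition 2.1 (Temporal envy-freeness up to $k$ items).** An allocation is TEF$k$ if, for every $T$ and all agents $i\ne j$, some $Z\subseteq A_i(T)\cup A_j(T)$ with $|Z|\le k$ satisfies
$$v_i(A_i(T)\setminus Z)\ge v_i(A_j(T)\setminus Z).$$

This extends the mixed-manna definition of [2] and gives the usual notions for goods and for chores.

For any real array $x=(x_j(t))$ and any set $I$ of items, define
$$\operatorname{env}_{ij}(x;I)=\sum_{t\in I}v_i(t)\bigl(x_j(t)-x_i(t)\bigr).$$
This is linear in $x$. It is unchanged when $x$ is replaced by its *centering*
$$\operatorname{cen}(x)_j(t)=x_j(t)-\frac1n\sum_l x_l(t).$$
Centering at most doubles the largest absolute entry. A *fractional allocation* is a nonnegative array with $\sum_jx_j(t)=1$ for every $t$.

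An instance is *normalized* if all values lie in $[-1,1]$. Replacing zero values by $1/m$ changes the envy of any fractional allocation by at most one. In Sections 3 and 4 we therefore work with normalized instances and assume that all values are nonzero.

We use one external result.

**Theorem 2.2 (Bárány and Grinberg [3]).** For any sequence of vectors in $[-1,1]^d$, one can compute in polynomial time a sign for each vector such that every signed prefix sum lies in $[-2d,2d]^d$.

## 3. Short sequences: rounding with little additional envy

Let $M=2^L\ge\max\{n,m\}$. We are given a family $\mathcal H$ of at most $M$ sets of items and a fractional allocation $x$ with
$$\left|x_j(t)-\frac1n\right|\le\frac1{10n}.\tag{1}$$
By appending items with value $1$ and shares $1/n$, we may assume $m=M$. Put $N=16000\,nL$.

### 3.1 Preprocessing: the random tournament

View the dyadic intervals of $[M]$ as the nodes of a binary tree. Let $R$ contain each item independently with probability $1/(NL)$. The *champion* of agent $j$ in a node $V$ is her most valuable item in $\{t\in R\cap V:v_j(t)>0\}$, if this set is nonempty.

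At an internal node $V$, let $a$ and $b$ be $j$'s values for her champions in the left and right child. A missing champion has value zero. If $a+b>0$, let $z_{j,V}\in[0,1]^M$ place the amounts
$$1-\Bigl(\frac b{a+b}\Bigr)^2\quad\text{and}\quad1-\Bigl(\frac a{a+b}\Bigr)^2$$
on the left and right champion, and zero elsewhere. The amount for a missing champion is zero. If $a=b=0$, put $z_{j,V}=0$.

For a fixed ordered pair $i,j$, possibly with $i=j$, write
$$G_V(R)=v_i\cdot(z_{i,V}-z_{j,V}),\qquad \rho_t=\max\{0,v_i(t)/v_j(t)\}.$$

**Lemma 3.1 (Gain from one match).** We have $G_V(R)\ge0$. If $j$ has champions $t$ and $s$ in the two children of $V$, then
$$G_V(R)\ge\tfrac18\min\{v_j(t),v_j(s)\}^2(\rho_t-\rho_s)^2.$$

*Proof.* The function $h(\alpha,\beta)=\alpha+\beta-\alpha\beta/(\alpha+\beta)$, with $h(0,0)=0$, is nondecreasing in each nonnegative argument. For $a+b>0$, expanding gives
$$\alpha\left(1-\frac{b^2}{(a+b)^2}\right)+\beta\left(1-\frac{a^2}{(a+b)^2}\right)=h(\alpha,\beta)-\frac{(\alpha b-\beta a)^2}{(\alpha+\beta)(a+b)^2},\tag{2}$$
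where the last fraction is zero if $\alpha=\beta=0$. In particular, $v_i\cdot z_{i,V}$ equals $h$ evaluated at $i$'s own champion values. This settles the case $z_{j,V}=0$.

Otherwise, let $\alpha,\beta$ be the positive parts of $i$'s values for $j$'s champions. Monotonicity gives $v_i\cdot z_{i,V}\ge h(\alpha,\beta)$, while $v_i\cdot z_{j,V}$ is at most the left side of (2). Thus $G_V(R)$ is at least the last fraction in (2). If both champions exist, then $\alpha b-\beta a=ab(\rho_t-\rho_s)$. Now use $\alpha+\beta\le2$ and $ab/(a+b)\ge\min\{a,b\}/2$. ∎

Put $y_j^+=N\,\mathbb E_R\sum_Vz_{j,V}$. Each item lies in $L$ internal nodes, so $0\le y_j^+(t)\le1$. Define $y_j^-$ in the same way after negating every agent's values. The *tilt* is the array
$$y_j(t)=\frac{\operatorname{sgn}v_j(t)+y_j^+(t)-y_j^-(t)}{20n}.$$
It satisfies $|y_j(t)|\le1/(10n)$.

For agents $i,j$ and an interval $I$, we use the following notation.

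- The *margin* is $\Gamma=-\operatorname{env}_{ij}(y;I)$.
- The expected gain is $G^+=\mathbb E_R\sum_{V\subseteq I}G_V(R)$, summed over internal nodes. Its counterpart for the negated values is $G^-$.
- The vector $r$ has $r(t)=v_i(t)$ if $t\in I$ and $v_i(t)v_j(t)<0$. Its other entries are zero.

**Lemma 3.2 (Margin on an interval).** We have
$$20n\Gamma\ge2\|r\|_2^2+N(G^++G^--16L).$$

*Proof.* The sign terms contribute $2\|r\|_1\ge2\|r\|_2^2$ to $20n\Gamma$. In $y^+$, the nodes contained in $I$ contribute $NG^+$. At most $2L$ other nodes meet $I$. Each contributes at least $-4N$, because every vector $z_{l,V}$ has $\ell_1$ norm at most two. The same argument applies to $y^-$. ∎

### 3.2 The rounding algorithm and its complexity

The *type* of item $t$ for agent $j$ consists of $\operatorname{sgn}v_j(t)$ and $\lfloor\log|v_j(t)|\rfloor$. Divide the items of each type, in arrival order, into batches of $N$ items, with possibly one shorter batch at the end. Let $S_j(t)$ be the batch following that of $t$ if it exists and is full. Otherwise put $S_j(t)=\varnothing$. Define
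$$k_{js}(t)=\mathbf 1[s\in S_j(t)]\frac{v_j(t)}{v_j(s)},\qquad f_{ijI}(t)=v_i(t)\mathbf 1_I(t)-\frac1N\sum_{s\in I}v_i(s)k_{js}(t).\tag{3}$$
The vector $k_{js}$ is supported before $s$. Also $|k_{js}(t)|\le2$, $\|k_{js}\|_2^2\le4N$, and $|f_{ijI}(t)|\le3$.

The algorithm records a rounding error $\eta_j(t)\in[-1,1]$ for every agent and item. It monitors the following *tests* $(j,f,\theta)$, for all agents $i,j$, intervals $I$, items $s$, and sets $H\in\mathcal H$:
$$\Bigl(j,\pm f_{ijI},\frac1{4\cdot10^5L}\Bigr),\qquad\Bigl(j,\pm k_{js},\frac1{160}\Bigr),\qquad\Bigl(j,\pm\mathbf 1_H,\frac18\Bigr).$$
There are at most $2(M^4+2M^2)\le M^6$ tests. The potential of a test after item $T$ is
$$\prod_{t\le T}\frac{1+\zeta_t+\zeta_t^2}{1+2\theta^2f(t)^2/n},\qquad\text{where }\zeta_t=\theta f(t)\eta_j(t).$$

**Algorithm 1 (Rounding).** Compute the tilt $y$. Then, for $s=1,\ldots,M$:

1. For each $j$, let $\varphi_j(s)$ be $-k_{js}\cdot\eta_j/N$, truncated to $[-1/(10n),1/(10n)]$.
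2. Put $p_j(s)=x_j(s)+\operatorname{cen}(y+\varphi)_j(s)$.
3. Choose $a(s)$ to minimize the sum of the potentials, where $\eta_j(s)=X_j(s)-p_j(s)$.

**Complexity.** The probability that specified items are the champions in two sibling nodes is an explicit product of at most $M$ factors. Hence the tilt can be computed exactly in polynomial time. Apart from truncation, the errors obey a linear recursion with fixed rational coefficients, so their bit lengths remain polynomial. Algorithm 1 is therefore deterministic and runs in time polynomial in $M$ and the input length.

### 3.3 Structural properties

**Lemma 3.3 (Control of the tests).** Every $p_j(s)$ lies in $[1/(2n),3/(2n)]$, and every test satisfies
$$|f\cdot\eta_j|\le\frac{2\theta}{n}\|f\|_2^2+\frac{5L}{\theta}.\tag{4}$$
Moreover, the truncation in Step 1 never changes a value.

*Proof.* The entries of $\operatorname{cen}(y+\varphi)$ have absolute value at most $4/(10n)$. With (1), this gives the range of $p_j(s)$. Also $\sum_jp_j(s)=1$.

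If $a(s)$ were drawn from $p(s)$, then $\eta_j(s)$ would have mean zero and variance at most $2/n$. No potential would increase in expectation. The minimizing choice thus keeps their sum at most $M^6\le e^{5L}$. Each potential is positive, and $e^\zeta\le1+\zeta+\zeta^2$ for $|\zeta|\le1$. Hence
$$\exp(\theta f\cdot\eta_j)\le\exp\bigl(5L+2\theta^2\|f\|_2^2/n\bigr).$$
Both signs of $f$ are tested, which gives (4). In particular,
$$|k_{js}\cdot\eta_j|\le\frac N{20n}+800L=\frac N{10n},$$
so truncation has no effect. ∎

**Lemma 3.4 (The margin covers the variance).** For all $i,j$ and every interval $I$,
$$\|f_{ijI}\|_2^2\le10^4\bigl(\|r\|_2^2+NL(G^++G^-+L)\bigr)\le2\cdot10^5\,nL\,(\Gamma+13600L^2).$$

*Proof.* The second inequality follows from Lemma 3.2 and the value of $N$. We prove the first.

Redefine $\rho_t=0$ outside $I$, so that $v_i(t)\mathbf 1_I(t)=r(t)+\rho_tv_j(t)$. Formula (3) is linear in $v_i\mathbf 1_I$. Write $f_{ijI}=f'+f''$ for the parts coming from these two summands. Each item belongs to at most $N$ sets $S_j(t)$, so Cauchy–Schwarz gives $\|f'\|_2\le3\|r\|_2$.

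*Links.* Add a dummy position $M+1$ with $\rho_{M+1}=0$. Link each item $t$ to every $s\in S_j(t)$ with weight $\omega_{ts}=1/N$. If $S_j(t)$ is empty, link $t$ to the dummy with weight one. Then $f''(t)=v_j(t)\sum_s\omega_{ts}(\rho_t-\rho_s)$, and hence
$$\|f''\|_2^2\le\sum_{(t,s)}\omega_{ts}v_j(t)^2(\rho_t-\rho_s)^2.\tag{5}$$
The links have two properties.

- (a) The links leaving an item have total weight one. Those entering a real item have total weight at most one.
- (b) For any $T$, the links of one type with $t\le T<s$ have total weight at most $2N$. Indeed, $t$ must belong to one of the last two batches of that type begun by time $T$.

We bound the part of (5) with $v_j(t)>0$. The other part is symmetric.

*A tree of exchange rates.* Fix $R$. Consider the nodes $V\subseteq I$ in which $j$ has a champion. If that champion is $c$, put $a_V=v_j(c)$ and $\rho_V=\rho_c$. At most $2L$ of these nodes are maximal. Attach them to a new root $\star$ with $\rho_\star=0$, and write $V'$ for the parent of $V$ in the resulting tree.

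A maximal node has $a_V^2\rho_V^2\le1$. For any other node, $\rho_V\ne\rho_{V'}$ is possible only if its champion loses to the champion of its sibling. Lemma 3.1 therefore gives
$$\sum_Va_V^2(\rho_V-\rho_{V'})^2\le8\sum_{V\subseteq I}G_V(R)+2L.\tag{6}$$

For an item with $2^k\le v_j(t)<2^{k+1}$, let $U(t)$ be the smallest node $V$ of this tree with $t\in V$ and $a_V\ge2^k$. Put $U(t)=\star$ if there is none, and put $U(M+1)=\star$. Summing only over items with $v_j(t)>0$, define
$$F_1=\sum_tv_j(t)^2(\rho_t-\rho_{U(t)})^2,\qquad F_2=\sum_{(t,s)}\omega_{ts}v_j(t)^2(\rho_{U(t)}-\rho_{U(s)})^2.$$
Split $\rho_t-\rho_s$ into three differences through $\rho_{U(t)}$ and $\rho_{U(s)}$. Linked real items have values within a factor of two. By (a), the positive part of (5) is at most $15F_1+3F_2$ for every $R$.

*Bounding $F_1$.* Only items $t\in I\setminus R$ contribute. For such an item, compare $R$ with $R'=R\cup\{t\}$.

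Suppose $U(t)=V\ne\star$. Under $R$, the child of $V$ containing $t$ has no sampled item of value at least $2^k$. Under $R'$, the champions of the two children are therefore $t$ and the former champion of $V$. Both have value at least $v_j(t)/2$. By Lemma 3.1, the term of $t$ is at most $32G_V(R')$.

If $U(t)=\star$, the term of $t$ is at most one, and $t$ is the champion of a maximal node under $R'$.

For a fixed $R'$, each internal node is charged by at most two items and each maximal node by at most one further item. Since $\Pr[R]\le NL\Pr[R']$,
$$\mathbb EF_1\le NL(64G^++2L).$$

*Bounding $F_2$.* Consider a link $(t,s)$ whose type has exponent $k$. The path from $U(t)$ to $U(s)$ has at most $2L+2\le4L$ edges. If $(V,V')$ is one of them, then exactly one of $U(t),U(s)$ lies in the subtree of $V$. Hence $a_V\ge2^k$. Also $V$ contains exactly one of $t,s$: if it contained both, then both $U(t)$ and $U(s)$ would lie in its subtree.

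Apply (b) at the two ends of $V$. The links using this edge satisfy
$$\sum\omega_{ts}v_j(t)^2\le4N\sum_{k:\,2^k\le a_V}4^{k+1}\le\frac{64}3Na_V^2.$$
Cauchy–Schwarz along each path, followed by (6), gives
$$\mathbb EF_2\le\frac{256}3NL(8G^++2L).$$

Thus the positive part of (5) is at most $NL(3008G^++542L)$. Adding the negative part and using $\|f_{ijI}\|_2^2\le2\|f'\|_2^2+2\|f''\|_2^2$ completes the proof. ∎

### 3.4 The rounding guarantee

**Theorem 3.5 (Rounding on all intervals).** Algorithm 1 returns an allocation such that, for all agents $i,j$, intervals $I$, and sets $H\in\mathcal H$,
$$\operatorname{env}_{ij}(X;I)\le\operatorname{env}_{ij}(x;I)+O(L^2),$$
$$\frac{|H|}{4n}-40L\le|A_j(m)\cap H|\le\frac{2|H|}n+40L.$$

*Proof.* We have $X=x+\operatorname{cen}(y+\varphi)+\eta$. Since no truncation occurs, (3) gives $\sum_{t\in I}v_i(t)(\eta_j(t)+\varphi_j(t))=f_{ijI}\cdot\eta_j$. Therefore
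$$\operatorname{env}_{ij}(X;I)=\operatorname{env}_{ij}(x;I)-\Gamma+f_{ijI}\cdot\eta_j-f_{iiI}\cdot\eta_i.$$
Lemmas 3.3 and 3.4 give $|f_{ijI}\cdot\eta_j|\le\Gamma+O(L^2)$. The pair $(i,i)$ has margin zero, so they also give $|f_{iiI}\cdot\eta_i|=O(L^2)$. This proves the envy bound.

For the counts, (4) gives $|\mathbf 1_H\cdot\eta_j|\le|H|/(4n)+40L$. Combine this with $X=p+\eta$ and the range of $p$. ∎

## 4. Long sequences: envy independent of the horizon

We now choose a small core to round by Algorithm 1 and allocate the other items directly.

### 4.1 Balancing at two precisions

The next lemma allows a polynomial error in many general constraints, while keeping a polylogarithmic error inside prescribed groups of agents.

**Lemma 4.1.** Suppose the items are divided into consecutive intervals, called stretches. Each stretch $J$ has a partition of the agents into clusters, and each of its clusters $Q$ has weights $w_Q:J\to[-1,1]$. Let $D\ge n$, and let at most $D$ charge functions $g(t,l)\in[-1,1]$ be given, with $\sum_{l\in[n]}g(t,l)=0$ for every $t$.

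There are positive integers $B=O(D\log^2D)$ and $K=O(\log^2D)$, depending only on $D$, and a recipient map such that
$$\Bigl|\sum_{t\le T}g(t,a(t))\Bigr|\le B,\qquad\Bigl|\sum_{t\in J,\,t\le T}w_Q(t)\bigl(X_j(t)-X_{j'}(t)\bigr)\Bigr|\le K$$
for every $T$, $g$, stretch $J$, cluster $Q$ of $J$, and $j,j'\in Q$. The map can be computed in time polynomial in $D$ and the input length.

*Proof.* We proceed in three steps.

*Step 1: signs.* Suppose the items of each stretch form at most $n$ groups, with distinct labels in $[n]$. Each item has a weight $w(t)\in[-1,1]$ and a vector $\xi(t)\in[-1,1]^D$. We find signs such that the prefix sums of the vectors are $O(D\log D)$ in every coordinate, and the prefix sums of the weights within each group are $O(\log D)$.

Let $b=O(\log D)$ be the least positive integer with $2b/(2^b-1)\le1/D$. Scan each group, adding its items to a buffer. When the buffer holds $b$ items, two distinct subsets have total weights within $1/D$ of each other. Find them by enumeration. Remove their symmetric difference from the buffer, and give opposite signs to its two parts. Call this signed set an *atom*. After the last item of the group, the remaining buffer forms a *final atom* with positive signs.

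Represent each atom by a vector in $[-1,1]^{D+n}$. The first $D$ coordinates are its signed vector sum divided by $b$. For a nonfinal atom, the extra coordinate indexed by its group label is $D$ times its signed weight. All other coordinates are zero. Apply Theorem 2.2 to the atoms in order of creation, and flip each atom according to its sign. The resulting prefix sums are at most $4D$ in absolute value.

At any time, at most $nb$ arrived items are still in buffers. The vector error is therefore at most $4Db+nb$. The atoms of one group are consecutive among those with its label, so its nonfinal atoms created so far have total signed weight at most $8$ in absolute value. Its buffer or final atom adds at most $b$.

*Step 2: probabilities.* Any numbers in $[0,1]$ attached to the items can be rounded to $\{0,1\}$ with the same asymptotic errors. First round them to multiples of $2^{-q}$, where $2^q\ge m$, at a cost of at most one. For $e=q,\ldots,1$, apply Step 1 to the items whose numbers are odd multiples of $2^{-e}$. Change these numbers by $\pm2^{-e}$ according to the signs. The errors form a geometric sum.

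*Step 3: recipients.* For each stretch, build a balanced binary tree on its clusters and replace each cluster by a balanced tree on its members. The depth is $O(\log n)$. Start each item at the root. While an item is at a node, regard it as shared equally among the agents below that node. All charges are initially zero.

In each round, move every item that is not yet at a leaf to a child. To do so, use Step 2 to round the fraction of its current agents that lie in the left child. Group the items of each stretch by their current nodes. For each $g$, the corresponding coordinate of $\xi(t)$ is half the difference between the averages of $g(t,\cdot)$ over the two children. Use weight $w_Q(t)$ if the node lies within cluster $Q$, and weight zero otherwise.

One round changes each prefix charge by $O(D\log D)$. A move at a node not within $Q$ affects all members of $Q$ equally. In each round, an agent $j\in Q$ is below at most one of the current nodes within $Q$. Moves there change her weighted prefix share by $O(\log D)$. Summing over the rounds proves the lemma. ∎

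### 4.2 Preprocessing: witnesses, clusters, and the core

Fix an integer $\nu\ge n$, a set $\Sigma\subseteq[m]$ of at most $\nu$ start times, and a family $\mathcal H$ of at most $\nu$ sets, each containing at most $\nu$ items. Let $B,K$ be the bounds of Lemma 4.1 for $D=2\nu^2$. Put
$$\delta=\frac1{nB},\qquad\varepsilon=\frac1{40\nu^4},\qquad P=\left\lceil\frac{6B}{\varepsilon\delta^2}\right\rceil.$$

**Witnesses.** For items $t<s$, define the trade
$$d_j^{ts}=\frac{v_j(s)\mathbf 1_{\{t\}}-v_j(t)\mathbf 1_{\{s\}}}{\max\{|v_j(t)|,|v_j(s)|\}}.$$
Its entries lie in $[-1,1]$, and $v_j\cdot d_j^{ts}=0$. Call $(t,s)$ an *$(i,j)$-witness* if $|v_i\cdot d_j^{ts}|\ge\delta^2$.

For each triple $(\sigma,i,j)$ with $\sigma\in\Sigma$ and $i\ne j$, scan the items from $\sigma$. Select an $(i,j)$-witness $(t,s)$ in the remaining suffix with the smallest $s$, and continue from $s+1$. Stop after $P$ selections or when no witness remains. There are at most $\nu^3$ triples.

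The *anchors* are the items of $\Sigma$, of the sets in $\mathcal H$, and of all selected witnesses. The *stretches* are the maximal intervals without anchors. The pair $(i,j)$ is *aligned* on a stretch that contains no $(i,j)$-witness.

**Lemma 4.2.** For $\sigma\in\Sigma$, $T\ge\sigma$, and $i\ne j$, either $[\sigma,T]$ contains $P$ witnesses selected for $(\sigma,i,j)$, or $(i,j)$ is aligned on every stretch meeting $[\sigma,T]$.

*Proof.* Suppose the first alternative fails and $J$ meets $[\sigma,T]$. Then $J$ begins after the anchor $\sigma$, and fewer than $P$ witnesses selected for this triple end before $J$. If $J$ contained a witness, the next selection would end in $J$. This is impossible, since $J$ contains no anchor. ∎

**Clusters.** On a stretch $J$, write $\|\cdot\|_J$ for the maximum norm and put $\hat v_i=v_i/\|v_i\|_J$. Join two agents if $\|\hat v_i-\hat v_j\|_J$ or $\|\hat v_i+\hat v_j\|_J$ is at most $2\delta$. The connected components are the *clusters* of $J$. Let $Q(j)$ denote the cluster of $j$, and choose a leader $\ell(Q)$ in each cluster. These objects depend on $J$.

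The *reserve* $W_Q$ consists of the $40nK$ items of $J$ with the largest absolute values to the leader. If $J$ has fewer items, take all of them. The *core* consists of all anchors and reserves, and the remaining items form the *bulk*. There are at most $\nu+\nu^2+2\nu^3P$ anchors, so the core has $\nu^{O(1)}$ items.

On $J$, define
$$w_Q(t)=\frac{v_{\ell(Q)}(t)}{\min_{s\in W_Q}|v_{\ell(Q)}(s)|},\qquad\gamma_{iQ}=\frac1{|W_Q|}\sum_{s\in W_Q}\frac{v_i(s)}{w_Q(s)}.$$
Then $|w_Q|\ge1$ on $W_Q$, $|w_Q|\le1$ on the bulk, and $|\gamma_{iQ}|\le\|v_i\|_J\le1$.

For a bulk item $t\in J$ and a possible recipient $l$, put
$$\pi_j(t,l)=w_{Q(j)}(t)\bigl(\mathbf 1[l=j]-\mathbf 1[l=\ell(Q(j))]\bigr),$$
$$g_{ij}(t,l)=v_i(t)\bigl(\mathbf 1[l=j]-\mathbf 1[l=i]\bigr)-\gamma_{i,Q(j)}\pi_j(t,l)+\gamma_{i,Q(i)}\pi_i(t,l).$$
The first quantity records $j$'s balance against her leader. The second is the envy caused by the item once both balances have been repaid in the reserves. We have $\sum_lg_{ij}(t,l)=0$ and $|g_{ij}(t,l)|\le3\|v_i\|_J\le3$.

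**Lemma 4.3.** If $(i,j)$ is aligned on $J$, then $|g_{ij}(t,l)|\le4n\delta$ for every bulk item $t\in J$ and every $l$.

*Proof.* This is immediate if $\|v_i\|_J\le\delta$, so assume otherwise. Compare each item of $J$ with one maximizing $|v_j|$. None of these pairs is a witness, so $\|v_i-\lambda\hat v_j\|_J\le\delta^2$ for some real $\lambda$. Thus $\|\hat v_i-\lambda'\hat v_j\|_J\le\delta$ for some $\lambda'$, which forces $\bigl||\lambda'|-1\bigr|\le\delta$. Hence $i$ and $j$ are joined and belong to the same cluster $Q$.

Following a path from $i$ to the leader gives a real $\mu$ with $\|v_i-\mu w_Q\|_J\le2n\delta$. Since $|w_Q|\ge1$ on the reserve, $|\gamma_{iQ}-\mu|\le2n\delta$. Consequently $|v_i(t)-\gamma_{iQ}w_Q(t)|\le4n\delta$ on the bulk. Finally, the leader terms in $g_{ij}$ cancel, leaving
$$g_{ij}(t,l)=\bigl(v_i(t)-\gamma_{iQ}w_Q(t)\bigr)\bigl(\mathbf 1[l=j]-\mathbf 1[l=i]\bigr).\qquad∎$$

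### 4.3 The allocation algorithm and its complexity

**Algorithm 2 (Temporal allocation).**

1. Construct the stretches, clusters, and core.
2. Allocate the bulk by Lemma 4.1, using the weights $w_Q$ and two charge functions for each pair $i\ne j$. The first is $g_{ij}/3$. The second is $g_{ij}/(4n\delta)$ on stretches where $(i,j)$ is aligned, and zero elsewhere.
3. For each stretch $J$ and agent $j$, let $\beta_j(J)$ be the sum of $\pi_j(t,a(t))$ over the bulk items of $J$. Define the repayments
$$x^{\rm rep}_j(s)=-\frac{\beta_j(J)}{|W_{Q(j)}|\,w_{Q(j)}(s)}\qquad(s\in W_{Q(j)}),$$
with all other entries zero.
4. For each agent $l$, put $x_l^{\rm tr}=\varepsilon\sum_d\operatorname{sgn}(v_l\cdot d)\,d$. The sum includes the trade $d=d_j^{ts}$ for every triple $(\sigma,i,j)$ and each of its selected witnesses.
5. Allocate the core by Algorithm 1, using the family $\mathcal H$ and the shares $x=1/n+\operatorname{cen}(x^{\rm rep}+x^{\rm tr})$.

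Lemma 4.1 gives $|\beta_j(J)|\le K$. A stretch with a short reserve has no bulk and hence no balance. Thus $|x_j^{\rm rep}(s)|\le1/(40n)$. Each item belongs to at most one selected witness per triple, so $|x_j^{\rm tr}(s)|\le\nu^3\varepsilon\le1/(40n)$. The shares in Step 5 therefore satisfy (1).

In that step, take $M$ to be the least power of two that is at least both $\nu$ and the size of the core. Then $L=O(\log\nu)$. All steps are deterministic and take time polynomial in $\nu$ and the input length.

### 4.4 Envy guarantees

**Theorem 4.4 (Prescribed start times).** There is an absolute constant $C$ such that, with $E=\lceil C\log^2\nu\rceil$, Algorithm 2 guarantees
$$\operatorname{env}_{ij}(X;[\sigma,T])\le E,\qquad\frac{|H|}{4n}-E\le|A_j(m)\cap H|\le\frac{2|H|}n+E$$
on every normalized instance, for all $i,j$, $\sigma\in\Sigma$, $T\ge\sigma$, and $H\in\mathcal H$.

*Proof.* Every set in $\mathcal H$ lies in the core, so Theorem 3.5 gives the count bounds. Fix $i\ne j$ and $I=[\sigma,T]$, and let $I_0$ be the bulk items of $I$. The core items of $I$ form an interval of the core sequence. Theorem 3.5 gives
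$$\operatorname{env}_{ij}(X;I)\le\operatorname{env}_{ij}(X;I_0)+\operatorname{env}_{ij}(x^{\rm rep};I)+\operatorname{env}_{ij}(x^{\rm tr};I)+O(\log^2\nu).\tag{7}$$

*Bulk and repayments.* On a stretch $J$, agent $i$ values $j$'s repayments at $-\gamma_{i,Q(j)}\beta_j(J)$. If $J\subseteq I$, its contribution to the first two terms on the right of (7) is therefore exactly the sum of its charges $g_{ij}(t,a(t))$.

Since $\sigma$ is an anchor, at most one stretch meets $I$ without being contained in it. There, both partial balances are at most $K$ in absolute value, and each agent's repayment vector has $\ell_1$ norm at most $K$. Hence
$$\operatorname{env}_{ij}(X;I_0)+\operatorname{env}_{ij}(x^{\rm rep};I)\le\sum_{t\in I_0}g_{ij}(t,a(t))+4K.\tag{8}$$

*Trades.* A trade $d$ supported in $I$ contributes
$$\varepsilon(v_i\cdot d)\bigl(\operatorname{sgn}(v_j\cdot d)-\operatorname{sgn}(v_i\cdot d)\bigr)\le0.$$
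If it was selected for $(\sigma,i,j)$, it contributes at most $-\varepsilon\delta^2$. At most two trades per triple have exactly one item in $I$. Together, these contribute at most $4\nu^3\varepsilon\le1$.

Now apply Lemma 4.2. In its first alternative, the trades contribute at most $1-\varepsilon\delta^2P\le1-6B$, while the first charge function bounds the sum in (8) by $6B$. In its second alternative, the trades contribute at most $1$, while the second charge function bounds that sum by $8n\delta B=8$. In both cases, (7) is $O(\log^2\nu)$. ∎

**Theorem 4.5 (Polylogarithmic envy at every prefix).** For every additive instance, a deterministic polynomial-time algorithm finds an allocation such that
$$v_i(A_j(T))-v_i(A_i(T))\le O(\log^2n)\cdot\max_{t\in[m]}|v_i(t)|$$
for all agents $i,j$ and all prefixes $T$.

*Proof.* Divide each nonzero valuation by its largest absolute item value. Apply Theorem 4.4 with $\nu=n$, $\Sigma=\{1\}$, and $\mathcal H=\varnothing$. ∎

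## 5. Temporal envy-freeness up to few items

A bound in units of the largest item does not imply TEF$k$, because the two bundles being compared may contain only much smaller items. The start times and count bounds in Theorem 4.4 let us close this gap.

The *magnitude* of a nonzero value $v$ is $2^{\lfloor\log|v|\rfloor}$. Let $\Lambda_i$ be the set of magnitudes of agent $i$'s nonzero values, and put $\Delta=\max\{1,|\Lambda_1|,\ldots,|\Lambda_n|\}$.

**Theorem 5.1 (TEF$k$ for goods, chores, and mixed manna).** For every additive instance, a deterministic polynomial-time algorithm finds a TEF$k$ allocation with $k=O(\log^2(n\Delta))$.

*Proof.* Put $\nu=C'(n\Delta)^2$, let $E$ be as in Theorem 4.4, and put $\kappa=40nE$. For a sufficiently large absolute integer $C'$, we have $\nu\ge\max\{\kappa,2n\Delta\}$.

*Large items and thresholds.* Fix an agent $i$, and measure magnitudes in her valuation. For $\lambda\in\Lambda_i$, let $H_\lambda$ consist of the first $\kappa$ items of magnitude at least $\lambda$, or all such items if there are fewer. Call an item *large* if it lies in one of these sets. A large item of magnitude $\lambda$ necessarily lies in $H_\lambda$.

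Let $\tau_i(T)$ be the largest $\lambda\in\Lambda_i$ such that at least $\kappa$ of the first $T$ items have magnitude at least $\lambda$. Put $\tau_i(T)=0$ if there is none. This threshold is nondecreasing and increases at most $\Delta$ times.

A nonzero item $t$ that is not large has $\kappa$ predecessors of at least its magnitude. Hence $|v_i(t)|<2\tau_i(t)$. For these items put $u_i(t)=v_i(t)/(2\tau_i(t))$, and for all other items put $u_i(t)=0$.

Apply Theorem 4.4 to the normalized values $u$. Let $\Sigma$ contain every time at which some agent's threshold increases. For each agent and each of her sets $H_\lambda$, put its goods and its chores into $\mathcal H$ as two separate sets.

*Items that are not large.* Fix $i\ne j$ and $T$, and write $\tau=\tau_i(T)$. By exchanging the order of summation, the items that are not large for $i$ contribute
$$\sum_{\sigma\le T}2\bigl(\tau_i(\sigma)-\tau_i(\sigma-1)\bigr)\sum_{t=\sigma}^Tu_i(t)\bigl(X_j(t)-X_i(t)\bigr)\le2E\tau\tag{9}$$
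to her envy.

*Removing harmful items.* In $i$'s valuation, call $j$'s goods and $i$'s chores *harmful*. Call $i$'s goods and $j$'s chores *helpful*. By the count bounds, each $H_\lambda$ contains at most $2\kappa/n+2E=82E$ harmful items. If $|H_\lambda|=\kappa$, it contains at least $\kappa/(4n)-2E=8E$ helpful items.

Remove all arrived harmful large items of magnitude greater than $\tau/64$. Those of magnitude at most $\tau$ lie in at most six sets $H_\lambda$. If $\lambda'$ is the smallest magnitude above $\tau$, then fewer than $\kappa$ items of magnitude at least $\lambda'$ have arrived, and all of them lie in $H_{\lambda'}$. Thus we remove at most $7\cdot82E$ items.

The remaining harmful large items contribute at most
$$\sum_{\lambda\in\Lambda_i,\ \lambda\le\tau/64}82E\cdot2\lambda\le6E\tau.\tag{10}$$
If $\tau=0$, then (9) and (10) show that no envy remains. If $\tau>0$, all $\kappa$ items of $H_\tau$ have arrived. Its helpful items contribute at most $-8E\tau$, which offsets (9) and (10). The allocation is therefore TEF$k$ for $k=574E$. ∎

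## 6. Conclusion

Knowing the sequence in advance is enough to keep all envy within $O(\log^2n)$ times the largest item value, over any horizon and for values of either sign. The bundles need not be nearly equal for every agent, because the disagreements that obstruct balancing also provide a margin against envy. The same method gives exact TEF$k$ with $k=O(\log^2(n\Delta))$, including for chores, where TEF1 has no finite multiplicative approximation.

Two questions remain. We know no lower bound that grows with $n$, so constant envy, and even TEF2, may always be attainable. We also do not know whether the dependence on $\Delta$ in Theorem 5.1 can be removed while keeping $k$ polylogarithmic in $n$.
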